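\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Nearly tight bounds for multicolor Ramsey numbers of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for any fixed $q$, the $q$-color Ramsey number of a $d$-degenerate graph with $n$ vertices and maximum degree $\Delta$ is at most $(2^d\Delta)^{d^{o(1)}}\cdot n$. It follows that every $n$-vertex graph $H$ of degeneracy $d$ satisfies $\log r(H;q)=(d+\log n)^{1+o(1)}$. This is an approximate form, for any number of colors, of a conjecture of Conlon, Fox and Sudakov. For two colors such an estimate was obtained by Fox and Sudakov in 2009, but for three or more colors the best general bound on $\log r(H;q)$ was quadratic in $d$. The proof extends the greedy embedding method to many colors, and it also applies to ordered Ramsey numbers.
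\end{abstract}

\section{Introduction}

For a graph $H$ and an integer $q\ge 2$, the $q$-color Ramsey number $r(H;q)$ is the least $N$ for which every $q$-coloring of the edges of $K_N$ contains a monochromatic copy of $H$. For complete graphs it is exponential in the number of vertices, while for sparse graphs it is far smaller. A basic goal of Ramsey theory is to identify the features of $H$ that determine its size.

For graphs of bounded degree the picture is now clear. Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} showed that their Ramsey numbers are linear in the number of vertices $n$. Graham, R\"odl and Ruci\'nski~\cite{GRR} found graphs of maximum degree $\Delta$ with $r(H;2)\ge 2^{\Omega(\Delta)}n$, and very recently Dragani\'c and Sudakov~\cite{DS} proved the matching bound $r(H;q)\le 2^{O_q(\Delta)}n$. For $k$-uniform hypergraphs and at least four colors, Brada\v{c}, Hunter and Sudakov~\cite{BHS} showed that the coefficient of $n$ can be a tower of height $k$ in $\Delta$, which is best possible.

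For a general graph, however, the maximum degree says little, as the example of a star shows. The relevant parameter is believed to be the \emph{degeneracy}. A graph is $d$-degenerate if its vertices can be ordered so that each has at most $d$ earlier neighbors, and its degeneracy is the least such $d$. A graph of degeneracy $d$ has a subgraph of minimum degree $d$, so a random coloring gives $r(H;q)\ge 2^{d/2-1}$. As also $r(H;q)\ge n$, we have
\begin{equation}\label{eq:lower}
\log r(H;q)=\Omega(d+\log n).
\end{equation}
Conlon, Fox and Sudakov~\cite[Conjecture~2.16]{survey} conjectured that, for two colors, \eqref{eq:lower} is tight for every graph. This would follow from the earlier conjecture of Sudakov~\cite{Sudakov} that $r(H;2)\le 2^{O(d)}n$. Fox and Sudakov~\cite{FS} proved that for two colors \eqref{eq:lower} is tight up to a factor of $O(\log^2 d)$.

Their proof relies on the fact that a pair of sets which is sparse in one color is dense in the other. For hypergraphs, the difference between two colors and more can be real: Conlon, Fox and R\"odl~\cite{CFR} found $3$-uniform hypergraphs whose Ramsey numbers are polynomial for two colors and exponential for four. The construction in~\cite{BHS} also uses four colors. For graphs no such gap is expected (see~\cite{survey}), but the known bounds for $q\ge3$ are much weaker. Lee's proof~\cite{Lee} of the Burr--Erd\H{o}s conjecture~\cite{BE} gives a coefficient of $n$ that is doubly exponential in $d$. This was recently improved by Chen and Lin.

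\begin{theorem}[{\cite[Section~4]{CL}}]\label{thm:CL}
For any $q\ge2$, every $d$-degenerate $n$-vertex graph $H$ satisfies $r(H;q)\le 2^{O_q(d^2)}\cdot n$.
\end{theorem}

This leaves a quadratic gap with \eqref{eq:lower}. Our main result closes it up to lower order factors.

\begin{theorem}\label{thm:main}
For any $q\ge2$, there is a constant $C_q$ such that for any $d\ge3$ and $\Delta\ge1$, every $d$-degenerate $n$-vertex graph $H$ with maximum degree at most $\Delta$ satisfies
\[
r(H;q)\le (2^d\Delta)^{g}\cdot n,\qquad\text{where}\quad g=\exp\Big(C_q(\log d)^{1-1/q}(\log\log d)^{1/q}\Big)=d^{o(1)}.
\]
\end{theorem}

In particular, $r(H;q)\le 2^{d^{1+o(1)}}n$ whenever $\Delta\le 2^d$. Since always $\Delta\le n$, Theorem~\ref{thm:main} and \eqref{eq:lower} determine $\log\log r(H;q)$ asymptotically for every graph. They also show that, at this scale, the number of colors does not matter.

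\begin{corollary}\label{cor:all}
Fix $q\ge2$. Every graph $H$ with $n$ vertices and degeneracy $d$ satisfies
\[
\log r(H;q)=(d+\log n)^{1+o(1)}=\big(\log r(H;2)\big)^{1+o(1)},
\]
where the $o(1)$ terms tend to zero as $n\to\infty$, uniformly in $H$.
\end{corollary}

The same proof applies to ordered graphs, that is, graphs with a linearly ordered vertex set. The ordered Ramsey number $r_<(H;q)$ is the least $N$ such that every $q$-coloring of the complete graph on $[N]$ contains a monochromatic copy of $H$ with its vertices in the prescribed order. For $d$-degenerate $H$, Conlon, Fox, Lee and Sudakov~\cite{CFLS} showed that $\log r_<(H;2)=O(d\log^2n)$. For more colors, Balko and Grinerov\'a~\cite{BG} recently obtained $\log r_<(H;q)=O_q(d^{q-1}\log^q n)$ and suggested that the factor $d^{q-1}$ can be improved. We obtain an essentially optimal power of $d$.

\begin{theorem}\label{thm:ordered}
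For any $q\ge2$ and $\eps>0$, there is a constant $C$ such that for any $d\ge1$, every ordered $d$-degenerate graph $H$ on $n\ge3$ vertices satisfies $\log r_<(H;q)\le d^{1+\eps}(\log n)^{C}$.
\end{theorem}

For example, every ordered graph with $M$ edges and no isolated vertices has $r_<(H;q)\le 2^{M^{1/2+o(1)}}$, and complete graphs show that the exponent $1/2$ is best possible.

These results are of interest for $q\ge3$; for two colors the bounds in~\cite{FS,CFLS} are sharper. We do not remove the factor $d^{o(1)}$, nor the dependence on $\Delta$ in Theorem~\ref{thm:main}, so the exact conjectures above are not settled here.

The proof builds on the greedy embedding method of Graham, R\"odl and Ruci\'nski~\cite{GRR}. The main novelty is the way we measure a set of candidates for a vertex. Instead of its size, we track how many long tuples it contains that are well spread with respect to the sparse colors. This lets us exploit the sparsity of a color inside sets which are far too small to inherit it. We say more in Subsection~\ref{subsec:outline}.

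\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ordered}}

\subsection{Setup}

Logarithms are natural unless a base is shown. For sets of integers, $A<B$ means that every element of $A$ is smaller than every element of $B$. Both theorems will be deduced from the following statement.

\begin{theorem}\label{thm:general}
For any $q\ge2$, there is a constant $C$ such that the following holds for all integers $d,\Delta,h\ge1$ and $R\ge2$. Let $H$ be a $d$-degenerate $n$-vertex graph with maximum degree at most $\Delta$, whose vertex set is partitioned into $m=2^h$ independent sets $W_1,\dots,W_m$, some possibly empty. If
\[
\log (N/n)\ge (d+\log\Delta)\cdot d^{2q/R}\cdot (Rh)^{CR^{q-1}},
\]
then every $q$-coloring of the complete graph on $[N]$ contains a monochromatic copy of $H$ in which the image of $W_a$ precedes the image of $W_b$ whenever $a<b$.
\end{theorem}

From now on we fix $q,d,\Delta,h,m,n$ and $H$ as in this theorem. By a copy of $H$ we always mean one that respects the order of $W_1,\dots,W_m$. We also fix a coloring $\phi$ of the complete graph on $[N]$ with the colors $1,\dots,q$.

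We write $N_i(u)$ for the neighborhood of a vertex $u$ in color $i$. For disjoint nonempty sets $A,B$, let $\rho_i(A,B)$ be the fraction of pairs in $A\times B$ that have color $i$, and put $\rho_i(u,B)=\rho_i(\{u\},B)$.

\begin{defn}
Let $\lambda=(\lambda_1,\dots,\lambda_q)\in[0,\infty)^q$. A pair $(A,B)$ is \emph{$\lambda$-sparse} if $\rho_i(A,B)\le e^{-\lambda_i}$ for all $i\in[q]$. A \emph{$\lambda$-system} is a sequence of nonempty sets $V_1<\dots<V_m$ such that $(\{u\},V_b)$ is $\lambda$-sparse for all $a\ne b$ and all $u\in V_a$.
\end{defn}

We think of $\lambda_i$ as the \emph{depth} to which color $i$ has been suppressed. Depth zero imposes no condition.

\subsection{Proof outline}\label{subsec:outline}

For simplicity, suppose that $\Delta\le 2^d$ and that $m$ is about $d$. In the greedy method one embeds $H$ vertex by vertex in a fixed color, and keeps a set of candidates for each future vertex. Suppose we insist that each step shrinks a candidate set by a factor of at most $e^{\tau}$. Then a failure produces a pair of sets, of relative size about $e^{-\tau d}$, in which the color has depth $\tau$.

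With more than two colors, one would like to suppress the colors one after another, as in~\cite{CFLS,BG}. The difficulty is that the pair produced for the second color is exponentially small. The first color may be dense on it, unless its depth was about $d$ to begin with. Reaching that depth directly already costs a factor of $e^{-d^2}$.

Lemma~\ref{lem:embedding} gets around this. It starts from a $\lambda$-system with $\lambda_1\ge\dots\ge\lambda_q=0$ and tries to embed $H$ in color $q$. If this fails then, for some $k$, it finds a pair in which color $q$ has depth at least $K(\lambda_k+1)$, while the colors $1,\dots,k-1$ keep half of their depth. Crucially, the cost is only $e^{-K^{O(1)}d}$, however large the depths are.

To prove the lemma, we consider tuples of about $J=K^{O(1)}d$ vertices which are \emph{spread}. Roughly, this means that almost every vertex $u$ sends color $k$ to only $O(J/\lambda_k)$ of their entries. We make sure that every candidate set contains many spread tuples. When a new vertex $u$ is embedded, we move the entries of the tuples into $N_q(u)$ one at a time. Unless the desired pair exists, moving an entry out of $N_k(u)$ reduces the number of tuples by a factor of at most $e^{O(K(\lambda_k+1))}$. This is expensive when $\lambda_k$ is large, but then few entries need to be moved, and the two effects cancel.

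An application of the lemma may lose all control over the colors $k,\dots,q-1$. Still, if we record the order of magnitude of each depth in base $K$, the sorted list of these numbers increases lexicographically. Depths much larger than $d$ never have to be increased. So, for $K$ about $d^{1/R}$, the process ends after $O(R^{q-1})$ rounds. Between rounds we rebuild a system out of sparse pairs, which multiplies the logarithm of the cost by $R^{O(1)}h$.

\subsection{From pairs to systems}

We first turn sparse pairs into systems. This is the standard halving argument from~\cite{GRR}, adapted to several possible vectors of depths.

\begin{lemma}\label{lem:system}
Let $\sigma\ge2$, and let $\calP\subseteq[0,\infty)^q$ be a nonempty set of at most $p$ vectors, all of whose nonzero entries are at least $2\log(16q^3m^2)$. Suppose that every $U\subseteq[N]$ with $|U|\ge e^{\sigma}n$ contains sets $A<B$, each of size at least $e^{-\sigma}|U|$, such that $(A,B)$ is $\lambda$-sparse for some $\lambda\in\calP$. Then every $U\subseteq[N]$ with $|U|\ge e^{2hp\sigma}n$ contains, for some $\lambda\in\calP$, a $(\lambda/2)$-system whose parts have size at least $e^{-2hp\sigma}|U|$.
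\end{lemma}

\begin{proof}
Call $U_1<\dots<U_\ell$ a \emph{$\lambda$-sequence} if $\rho_i(U_a,U_b)\le 4q^2me^{-\lambda_i}$ for all $i$ and all $a\ne b$. We prove the following by induction on $y$. If $(h_\lambda)_{\lambda\in\calP}$ are integers in $[0,h]$ with sum $y$, and $|U|\ge(2e^\sigma)^yn$, then for some $\lambda\in\calP$ the set $U$ contains a $\lambda$-sequence of $2^{h_\lambda}$ sets, each of size at least $(2e^\sigma)^{-y}|U|$.

If some $h_\lambda$ is zero, take $U$ itself. Otherwise, let $A<B$ be a $\lambda$-sparse pair given by the assumption. By Markov's inequality, the set $A'$ of those $u\in A$ with $\rho_i(u,B)\le 2qe^{-\lambda_i}$ for all $i$ has size at least $|A|/2$. Apply the induction hypothesis to $A'$, with $h_\lambda$ decreased by one. If it returns a sequence for a vector other than $\lambda$, we are done. So we may assume that it returns a $\lambda$-sequence $U_1<\dots<U_\ell$ with $\ell=2^{h_\lambda-1}$.

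We have $\rho_i(U_a,B)\le2qe^{-\lambda_i}$ for all $i$ and $a$. By Markov's inequality again, the set $B'$ of those $v\in B$ with $\rho_i(v,U_a)\le4q^2me^{-\lambda_i}$ for all $i$ and $a$ has size at least $|B|/2$. Apply the induction hypothesis to $B'$ in the same way. Either we are done, or we obtain a $\lambda$-sequence of $\ell$ subsets of $B'$. Together with $U_1,\dots,U_\ell$ they form the required sequence. This completes the induction.

Taking $h_\lambda=h$ for all $\lambda$, we obtain a $\lambda$-sequence $U_1<\dots<U_m$. Let $V_a$ be the set of $u\in U_a$ such that $\rho_i(u,U_b)\le8q^3m^2e^{-\lambda_i}$ for all $i$ and all $b\ne a$. Then
\[
|V_a|\ge|U_a|/2\ge\tfrac12(2e^\sigma)^{-hp}|U|\ge e^{-2hp\sigma}|U|.
\]
For $u\in V_a$ and $b\neq a$ we have $\rho_i(u,V_b)\le16q^3m^2e^{-\lambda_i}$, which is at most $e^{-\lambda_i/2}$ whenever $\lambda_i\ne0$. Hence $V_1,\dots,V_m$ is a $(\lambda/2)$-system.
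\end{proof}

\subsection{The embedding}

Given a real number $K\ge20^q$, set
\begin{equation}\label{eq:parameters}
L=K^q,\qquad s=4dL,\qquad J=\lceil s+\log(4m\Delta)\rceil,\qquad S=2LJ.
\end{equation}
For a vector $\lambda$ with $\lambda_1\ge\dots\ge\lambda_q=0$ and for $k\in[q-1]$, define $\lambda^{(k)}\in[0,\infty)^q$ by
\[
\lambda^{(k)}_i=\begin{cases}\lambda_i/2,&\text{if } i<k;\\ 0,&\text{if } k\le i<q;\\ K(\lambda_k+1),&\text{if } i=q.\end{cases}
\]
Call $k\in[q-1]$ \emph{active} if $\lambda_k\le s$. The next lemma is the heart of the proof. Note that $S$ does not depend on $\lambda$.

\begin{lemma}\label{lem:embedding}
Let $\lambda_1\ge\dots\ge\lambda_q=0$, and let $V_1,\dots,V_m$ be a $\lambda$-system whose parts have size at least $e^Sn$. If there is no copy of $H$ in color $q$, then there are an active $k$, indices $a\ne b$ and sets $A\subseteq V_a$, $B\subseteq V_b$ with $|A|\ge e^{-S}|V_a|$ and $|B|\ge e^{-S}|V_b|$ such that $(A,B)$ is $\lambda^{(k)}$-sparse.
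\end{lemma}

In the rest of this subsection we assume that there is no such pair, and we find a copy of $H$ in color $q$.

Call a set $B\subseteq V_b$ \emph{large} if $|B|\ge e^{-S}|V_b|$. A vertex $u$ of another part is \emph{bad} for $B$ if $(\{u\},B)$ is $\lambda^{(k)}$-sparse for some active $k$. For a fixed $k$, any nonempty set of such vertices forms a $\lambda^{(k)}$-sparse pair with $B$. Our assumption therefore implies that, for $a\ne b$,
\begin{equation}\label{eq:bad}
\text{at most } qe^{-S}|V_a| \text{ vertices of } V_a \text{ are bad for any given large set } B\subseteq V_b.
\end{equation}

For a tuple $x=(x_1,\dots,x_j)\in V_b^j$, with repeated entries allowed, and a vertex $u\notin V_b$, let
\[
w(u,x)=\sum_{t=1}^j\lambda_{\phi(ux_t)}.
\]

\begin{defn}
A tuple $x\in V_b^j$ is \emph{spread} if $\E_{u\in V_a}\,e^{w(u,x)}\le e^{qJ}$ for every $a\ne b$, where $u$ is uniformly random. For $B\subseteq V_b$, let $Z_j(B)$ be the number of spread tuples in $B^j$ divided by $|V_b|^j$. The \emph{cost} of $B$ is
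\[
\Phi(B)=\min_{0\le j\le J}\big(s(J-j)-\log Z_j(B)\big),
\]
where $-\log0=\infty$.
\end{defn}

Since all $\lambda_i$ are nonnegative, deleting entries from a spread tuple leaves a spread tuple. If $x\in V_b^J$ is uniformly random and $u\in V_a$ with $a\ne b$, then by the definition of a system,
\[
\E_x\,e^{w(u,x)}=\Big(\sum_{i=1}^qe^{\lambda_i}\rho_i(u,V_b)\Big)^J\le q^J.
\]
By Markov's inequality, $x$ fails to be spread with probability at most $mq^Je^{-qJ}\le me^{-J}\le1/2$. Thus
\begin{equation}\label{eq:initial}
\Phi(V_b)\le\log 2<1.
\end{equation}

\begin{claim}\label{cl:step}
Let $B\subseteq V_b$ satisfy $\Phi(B)\le sJ/2$. Then $|B|\ge e^{-s}|V_b|$. Moreover, for every $a\ne b$, all but at most $2e^{-J}|V_a|$ vertices $u\in V_a$ satisfy
\[
\Phi(B\cap N_q(u))\le\Phi(B)+LJ.
\]
\end{claim}

We first check that the claim yields the embedding.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
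Order the vertices of $H$ so that each has at most $d$ earlier neighbors, and embed them in this order, placing $W_a$ in $V_a$. For a vertex $v\in W_b$ which is not yet embedded, let $B(v)$ be the set of vertices of $V_b$ joined in color $q$ to the images of all embedded neighbors of $v$. We maintain that $\Phi(B(v))\le1+\ell LJ$, where $\ell\le d$ is the number of these neighbors. This holds at the start by \eqref{eq:initial}, and it implies that $\Phi(B(v))\le2dLJ=sJ/2$.

Suppose that $v\in W_a$ is the next vertex. By Claim~\ref{cl:step}, $|B(v)|\ge e^{-s}|V_a|$. Each later neighbor $v'$ of $v$ lies outside $W_a$. By the claim, at most $2e^{-J}|V_a|$ choices for the image of $v$ would increase the cost of $B(v')$ by more than $LJ$. In total this excludes at most $2\Delta e^{-J}|V_a|\le\frac12e^{-s}|V_a|$ vertices. At least $\frac12e^{-s}|V_a|\ge n$ vertices of $B(v)$ remain, so one of them is unused, and we map $v$ to it. Continuing in this way, we obtain a copy of $H$ in color $q$.
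\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Let $j$ attain the minimum in the definition of $\Phi(B)$. Both terms there are nonnegative, so $j\ge J/2$ and
\[
(|B|/|V_b|)^j\ge Z_j(B)\ge e^{-sJ/2}\ge e^{-sj}.
\]
This proves the first assertion. Comparing $j$ with $j-1$, we also get
\begin{equation}\label{eq:ratio}
Z_{j-1}(B)\le e^sZ_j(B).
\end{equation}
(Choosing a length at which consecutive counts are comparable is a familiar device; for instance, it is applied to cliques in~\cite{CL}.)

Let $\calT$ be the set of spread tuples in $B^j$. For $x\in\calT$ and $t\in[j]$, let $B_t(x)$ be the set of all $z\in B$ such that replacing $x_t$ by $z$ gives a tuple of $\calT$. This set contains $x_t$. It is determined by the other entries of $x$, which form a spread tuple. Hence, by \eqref{eq:ratio}, the number of $x\in\calT$ for which $B_t(x)$ is not large is at most
\[
Z_{j-1}(B)|V_b|^{j-1}\cdot e^{-S}|V_b|\le e^{s-S}|\calT|.
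\]

\medskip\noindent\emph{Choosing $u$.}
Fix $a\ne b$. For $u\in V_a$, call $x\in\calT$ \emph{$u$-exceptional} if, for some $t\in[j]$, either $B_t(x)$ is not large or $u$ is bad for $B_t(x)$. Let $u\in V_a$ and $x\in\calT$ be independent and uniformly random. By the last estimate and \eqref{eq:bad}, $x$ is $u$-exceptional with probability at most $J(e^s+q)e^{-S}\le e^{3J-S}$. Moreover, $\E\, e^{w(u,x)}\le e^{qJ}$, because every tuple in $\calT$ is spread. By Markov's inequality, all but at most $2e^{-J}|V_a|$ vertices $u\in V_a$ satisfy both
\begin{equation}\label{eq:typical}
\mathbb{P}_{x\in\calT}[x\text{ is $u$-exceptional}]\le e^{4J-S}\le\tfrac12e^{-LJ}
\qquad\text{and}\qquad
\E_{x\in\calT}\,e^{w(u,x)}\le e^{(q+1)J}.
\end{equation}
We fix such a vertex $u$ and show that it has the required property.

\medskip\noindent\emph{Patterns.}
The \emph{pattern} of $x\in\calT$ is the sequence $(\phi(ux_1),\dots,\phi(ux_j))\in[q]^j$. For $\pi\in[q]^j$, let $P(\pi)$ be the fraction of tuples in $\calT$ with pattern $\pi$, and let $w(\pi)=\sum_t\lambda_{\pi_t}$. When $P(\pi)>0$, put
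\[
f(\pi)=(q+1)J-\log P(\pi)-\tfrac12w(\pi).
\]
The second inequality in \eqref{eq:typical} gives $w(\pi)\le(q+1)J-\log P(\pi)$. Consequently $(q+1)J-\log P(\pi)\le2f(\pi)$, and so
\begin{equation}\label{eq:f}
J\le f(\pi),\qquad w(\pi)\le2f(\pi),\qquad-\log P(\pi)\le2f(\pi).
\end{equation}

\medskip\noindent\emph{Changing one entry.}
Suppose that $f(\pi)\le LJ/2$ and that $\pi_t=k$ is active. We show that $\pi_t$ can be replaced by some color $i\in\{1,\dots,k-1\}\cup\{q\}$ so that the resulting pattern $\pi'$ has $P(\pi')>0$ and
\begin{equation}\label{eq:switch}
f(\pi')\le f(\pi)+2K(\lambda_k+1).
\end{equation}

By \eqref{eq:f} we have $P(\pi)\ge e^{-LJ}$. So, by \eqref{eq:typical}, at least half of the tuples with pattern $\pi$ are not $u$-exceptional. For each such tuple $x$, the pair $(\{u\},B_t(x))$ is not $\lambda^{(k)}$-sparse. That is, some color $i$ satisfies
\begin{equation}\label{eq:dense}
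\rho_i(u,B_t(x))>\exp\big(-\lambda^{(k)}_i\big).
\end{equation}
Densities are at most $1$, so $\lambda_i^{(k)}>0$, and hence $i<k$ or $i=q$. By the pigeonhole principle, one color $i$ satisfies \eqref{eq:dense} for a set $\calT'$ of at least $P(\pi)|\calT|/(2q)$ tuples with pattern $\pi$. Let $\pi'$ be obtained from $\pi$ by replacing $\pi_t$ with this color.

Partition $\calT$ into classes, putting two tuples in the same class if they agree outside position $t$. The class of $x$ is in bijection with $B_t(x)$. By \eqref{eq:dense}, in each class that meets $\calT'$, at least an $\exp(-\lambda_i^{(k)})$ fraction of the tuples have pattern $\pi'$. These classes contain at least $|\calT'|$ tuples in total, so
\[
P(\pi')\ge\exp\big(-\lambda^{(k)}_i\big)\cdot P(\pi)/(2q).
\]
The quantity $\lambda_i^{(k)}-\lambda_i/2$ equals $0$ if $i<k$, and it equals $K(\lambda_k+1)$ if $i=q$. Therefore
\[
f(\pi')-f(\pi)\le\log(2q)+\lambda_i^{(k)}-\tfrac12\lambda_i+\tfrac12\lambda_k\le2K(\lambda_k+1),
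\]
which proves \eqref{eq:switch}.

\medskip\noindent\emph{Removing the active colors.}
Start with a pattern $\pi$ such that $P(\pi)\ge q^{-j}$, so that $f(\pi)\le3qJ$. Go through the active colors in decreasing order. In the stage for color $k$, use \eqref{eq:switch} to change the entries equal to $k$, one at a time. Neither this stage nor a later one creates a new entry equal to $k$.

Suppose that at the start of the stage the pattern has $n_k$ entries equal to $k$, and that $f$ has value $F$. By \eqref{eq:f}, we have $n_k(\lambda_k+1)\le w(\pi)+J\le3F$. Thus $f$ stays at most $F+6KF\le7KF$ during the stage. There are at most $q-1$ stages and $K\ge20^q\ge12q\cdot7^{q-1}$, so throughout the process
\[
f\le3q(7K)^{q-1}J\le LJ/4.
\]
In particular, the condition needed for \eqref{eq:switch} holds each time we use it.

\medskip\noindent\emph{Deleting the remaining entries.}
Let $\pi$ now be the final pattern, and let $\ell$ be the number of its entries different from $q$. None of these entries is active, so $s\ell\le w(\pi)\le2f(\pi)$. Put $B'=B\cap N_q(u)$. Deleting these $\ell$ positions from a tuple with pattern $\pi$ leaves a spread tuple in $(B')^{j-\ell}$, and each such tuple arises at most $|V_b|^\ell$ times. Hence $Z_{j-\ell}(B')\ge P(\pi)Z_j(B)$, and by \eqref{eq:f},
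\[
\Phi(B')\le\Phi(B)+s\ell-\log P(\pi)\le\Phi(B)+4f(\pi)\le\Phi(B)+LJ.\qedhere
\]
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $\phi$ contains no monochromatic copy of $H$. Set
\[
D=R+q+3,\qquad T=D^{q-1},\qquad K=20^q\cdot4^T\cdot h\cdot d^{1/R},
\]
and define $L,s,J,S$ by \eqref{eq:parameters}.

A \emph{profile} is a vector $\alpha\in\{0,\dots,D-1\}^q$ with at least one zero entry. There are at most $qT$ profiles. To obtain the \emph{rank} of a profile, sort its entries in non-increasing order, discard the final zero, and read the result as an integer in base $D$. Thus every rank lies in $\{0,\dots,T-1\}$. For $0\le t\le T$, define a vector $\Lambda^t(\alpha)$ by
\[
\Lambda^t(\alpha)_i=\begin{cases}0,&\text{if }\alpha_i=0;\\ K^{\alpha_i}/4^t,&\text{if }\alpha_i\ge1.\end{cases}
\]
Its nonzero entries are at least $20^qh\ge2\log(16q^3m^2)$. Finally, let $\sigma_t=(3hqT)^t\cdot S$.

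\begin{claim}\label{cl:rank}
For $0\le t\le T$, every $U\subseteq[N]$ with $|U|\ge e^{\sigma_t}n$ contains sets $A<B$, each of size at least $e^{-\sigma_t}|U|$, such that $(A,B)$ is $\Lambda^t(\alpha)$-sparse for some profile $\alpha$ of rank at least $t$.
\end{claim}

\begin{proof}
We use induction on $t$. For $t=0$, split $U$ into two almost equal intervals and take $\alpha=0$.

Suppose that the claim holds for some $t<T$, and let $|U|\ge e^{\sigma_{t+1}}n$. Note that $\sigma_{t+1}\ge2hqT\sigma_t+S$. Apply Lemma~\ref{lem:system} with $\sigma=\sigma_t$ and $p=qT$, taking for $\calP$ the set of vectors $\Lambda^t(\alpha)$ with $\alpha$ of rank at least $t$. For one such $\alpha$ and $\lambda=\Lambda^t(\alpha)/2$, we obtain a $\lambda$-system in $U$ whose parts have size at least $e^{S-\sigma_{t+1}}|U|\ge e^Sn$. Renaming the colors, we may assume that $\alpha_1\ge\dots\ge\alpha_q=0$.

Lemma~\ref{lem:embedding} now gives an active $k$ and a $\lambda^{(k)}$-sparse pair of sets of size at least $e^{-\sigma_{t+1}}|U|$. These sets lie in different parts of the system, so one precedes the other. Define
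\[
\alpha'=(\alpha_1,\dots,\alpha_{k-1},0,\dots,0,\alpha_k+1),
\]
where the zeros occupy the positions $k,\dots,q-1$.

First, $\alpha'$ is a profile. Indeed, if $\alpha_k\ge1$, then $\lambda_k\le s$ gives $K^{\alpha_k}\le8\cdot4^tdK^q\le K^{R+q+1}$, so $\alpha_k+1\le D-1$.

Second, the pair is $\Lambda^{t+1}(\alpha')$-sparse. For $i<k$ we have $\lambda_i^{(k)}=\Lambda^t(\alpha)_i/4=\Lambda^{t+1}(\alpha')_i$. For the last color, $K(\lambda_k+1)\ge K^{\alpha_k+1}/4^{t+1}$, whether or not $\alpha_k=0$.

Third, the $k$ largest entries of $\alpha'$, in non-increasing order, are termwise at least $\alpha_1,\dots,\alpha_k$ and have a larger sum. So $\alpha'$ has larger rank than $\alpha$. This proves the claim for $t+1$.
\end{proof}

No profile has rank $T$ or more, so Claim~\ref{cl:rank} with $t=T$ forces $N<e^{\sigma_T}n$. By \eqref{eq:parameters}, we have $J\le5K^q(d+\log\Delta)$ and hence $S\le10K^{2q}(d+\log\Delta)$. Therefore
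\[
\log(N/n)<\sigma_T\le(d+\log\Delta)\cdot d^{2q/R}\cdot10\,(20^q4^Th)^{2q}\,(3hqT)^T.
\]
Since $T=O_q(R^{q-1})$ and $Rh\ge2$, the right-hand side is at most $(d+\log\Delta)\,d^{2q/R}(Rh)^{CR^{q-1}}$ for a suitable $C=C(q)$. This contradicts the assumption on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $d$-degenerate graph is $(d+1)$-colorable, so Theorem~\ref{thm:general} applies with $h=\lceil\log_2(d+1)\rceil$. Take $R=1+\lceil(\log d/\log\log d)^{1/q}\rceil$. Then the logarithms of both $d^{2q/R}$ and $(Rh)^{CR^{q-1}}$ are $O_q\big((\log d)^{1-1/q}(\log\log d)^{1/q}\big)$. As $d+\log\Delta\le2\log(2^d\Delta)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $h=\lceil\log_2n\rceil$. For $a\le n$, let $W_a$ consist of the $a$-th vertex of $H$, and let the remaining sets $W_a$ be empty. Theorem~\ref{thm:general}, applied with $\Delta=n$ and $R=1+\lceil2q/\eps\rceil$, gives
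\[
\log r_<(H;q)\le\log(2n)+(d+\log n)\,d^{\eps}\,(Rh)^{O_q(R^{q-1})}\le d^{1+\eps}(\log n)^{C}
\]
for a constant $C$ depending only on $q$ and $\eps$.
\end{proof}

\end{document}
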